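# On the Classification of Entropic Closures for Moment Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Galilean-invariant closures of the kinetic moment equations that have a strictly convex, Galilean-invariant entropy on the whole set of realizable moments. In up to three dimensions and for every order $M\ge3$ we prove a converse to the maximum-entropy construction. The order must be even, and the closure is generated by a nonnegative distribution $F(P(c))$, where $P$ is the polynomial of entropy variables, together with one explicit term at infinite velocity. No distribution function is assumed beforehand. In two and three dimensions such a closure is gauge-invariant if and only if it maximizes a Rényi entropy with exponent in an explicit range. In three dimensions this range is nonempty exactly for $M=4,6,8$. In one dimension the extended Gramian (HyQMOM) closure is the limit of the same family at its critical exponent.

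## 1 Introduction

A moment closure turns a kinetic equation into a finite system of balance laws. Ideally this system is hyperbolic at every realizable state, independent of frame and units, and exact at equilibrium. The classical methods achieve only part of this. Grad's expansion [14] loses hyperbolicity, and its regularization [9] gives up conservation form. The maximum-entropy closure [10, 19] is symmetric hyperbolic, and its 14-moment version has recently become affordable [2], but it is undefined at realizable states arbitrarily close to equilibrium [15, 17]. Known modifications introduce a background distribution [1] or relax the moment constraints [3].

In one dimension and for even order, the HyQMOM closure of Fox and Laurent [11] meets all three requirements. Yilmaz, Oblapenko and Torrilhon [24] proved this after rewriting it as the *extended Gramian closure*; see also [25], and [4] for odd orders. They observed that its errors closely follow those of the maximum-entropy closure and asked whether the two are related. They also left open the extension to several dimensions.

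In several dimensions, the standard source of well-posedness is a convex entropy [12]. This leads to an older question of extended thermodynamics: which closures do the entropy principle and Galilean invariance allow? Boillat and Ruggeri [5] identified the entropy principle with entropy maximization in the kinetic setting, where the moments are integrals of a distribution from the outset. Without a distribution, the conditions were solved as power series around equilibrium in [20, 21], and for 14 moments the solution was found to be more general than the kinetic one [20].

We address this question for closures defined on all realizable moments of order at most $M$. We obtain

- a representation of every such closure by a nonnegative distribution $F(P(c))$ and a term at infinite velocity (Theorem 5.1),
- closures in two and three dimensions that are globally symmetric hyperbolic, gauge-invariant and equilibrium-preserving (Theorem 6.1),
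- a proof that these are the only gauge-invariant entropic closures, so that in three dimensions such closures exist precisely for 35, 84 and 165 moments (Theorem 6.2),
- an identification of the extended Gramian closure as a limit of maximum-entropy closures (Theorem 7.1),
- an obstruction to the H-theorem for the entropy of any of these closures (Corollary 3.1).

Several ingredients come from elsewhere. The symmetry conditions on the entropy potential are classical [5, 21], and in the form used here they are the toric equations of [13]. The role of boundary divergence and of singular parts in entropy maximization is known from [8]. The volume function in Sec. 4 was studied in [18], and the deformation of curves in Sec. 5.3 is modelled on the timelike tube theorem [7].

Sections 2 and 3 fix the setting, and Sec. 4 introduces the integrals that appear in the representation. The Galilean-invariant case is treated in Sec. 5 and the gauge-invariant case in Sec. 6. Section 7 concerns the Gramian closure. Two appendices collect the classical tools.

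## 2 Moment Closures

Throughout, $d\in\{1,2,3\}$ and $M\ge3$. Let $\mathbb P_k$ be the real polynomials of degree at most $k$ in the velocity $c\in\mathbb R^d$. Put $V=\mathbb P_M$ and $W=\mathbb P_{M+1}$, and let $g_{[k]}$ be the homogeneous part of degree $k$ of $g$.

The moments of a distribution $f$ form the functional $u(g)=\int gf\,dc$ on $V$. The interior of the set of realizable moments is the open convex cone [23]
$$\mathcal R=\{u\in V^*:\ u(g)>0\text{ for all }g\in V\text{ with }g\ge0,\ g\not\equiv0\}.$$

**Definition 2.1 (Moment Closure).** A *closure of order $M$* is a smooth map $\mathcal C:\mathcal R\to W^*$ such that $\bar u=\mathcal C(u)$ agrees with $u$ on $V$.

The closed moment system is
$$\partial_tu(g)+\sum_{i=1}^d\partial_{x_i}\bar u(c_ig)=s(g),\qquad g\in V,\tag{2.1}$$
where $s$ is the collisional production. Space and time play no further role, and the letter $t$ will be reused.

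## 3 Structure-preserving Moment Closures

### 3.1 Gauge-Invariance

For an invertible affine map $T$ of $\mathbb R^d$, let $T_*u(g)=u(g\circ T)$.

**Definition 3.1 (Invariance).** A closure is *Galilean-invariant* if $\mathcal C(T_*u)=T_*\mathcal C(u)$ for all Euclidean motions $T$, including reflections. It is *gauge-invariant* if this also holds for dilations and if $\mathcal C(\rho u)=\rho\,\mathcal C(u)$ for $\rho>0$.

This is the gauge group of [24], with $O(d)$ added.

### 3.2 Entropy and Hyperbolicity

**Definition 3.2 (Entropic Closure).** A Galilean-invariant closure is *entropic* if there are smooth functions $\eta,\psi_1,\dots,\psi_d$ on $\mathcal R$ such that

1. the Hessian of $\eta$ is positive definite,
2. $\mathrm d\psi_i=(\mathrm d\bar u)(c_iP)$, where $P=\nabla\eta(u)\in V$,
3. $\eta(T_*u)=\eta(u)$ for all Euclidean motions $T$.

The first two conditions say that $(\eta,\psi)$ is a convex entropy pair, so (2.1) is symmetric hyperbolic on all of $\mathcal R$ [12]. The third says that the entropy does not depend on the observer.

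The map $u\mapsto P$ is a diffeomorphism onto a connected open set $\mathcal D\subset V$. We write $u_P$ for its inverse and $D_g$ for the derivative with respect to $P$ in the direction $g\in V$. The potentials $h(P)=u(P)-\eta(u)$ and $h_i(P)=\bar u(c_iP)-\psi_i(u)$ satisfy
$$D_gh=u(g),\qquad D_gh_i=\bar u(c_ig),\qquad h(P)=\max_{u'\in\mathcal R}\big(u'(P)-\eta(u')\big).\tag{3.1}$$
Continuity of $\nabla\eta$ gives a principle that we use repeatedly:
$$P_k\in\mathcal D,\quad P_k\to P,\quad u_{P_k}\to u\in\mathcal R\quad\Longrightarrow\quad P\in\mathcal D.\tag{3.2}$$

**Lemma 3.1.** *An entropic closure has the following properties.*

*(i) For each $P\in\mathcal D$ there is $L=L_P\in\mathbb P_{2M+1}^*$ with $D_g\bar u(w)=L(gw)$ for $g\in V$, $w\in W$. Moreover $L(g^2)>0$ for $g\ne0$.*

*(ii) For $g\in V$,*
$$u(\operatorname{div}(gc))=-L(g\,c\cdot\nabla P).\tag{3.3}$$

*(iii) The set $\mathcal D$ and the function $h$ are invariant under Euclidean motions. For $\lambda>0$ the polynomial $P(\cdot/\lambda)$ lies in $\mathcal D$ and has the moments $u^\lambda(g)=\lambda^du(g(\lambda\,\cdot))$. After adding a constant to $\eta$,*
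$$h(P(\cdot/\lambda))=\lambda^dh(P),\qquad h\ge0.$$

*Proof.* (i) Put $B(g,w)=D_g\bar u(w)$ and $c_0=1$. By (3.1), $B(g,c_ip)=B(p,c_ig)$ for $p,g\in V$ and $0\le i\le d$. Regard $V$ and $W$ as forms of degrees $M$ and $M+1$ in $c_0,\dots,c_d$. For monomials $g'$ and $w'$ of degrees $M-1$ and $M$,
$$B(c_ig',c_jw')=B(w',c_ic_jg')=B(c_jg',c_iw').$$
Variables can thus be exchanged between the two arguments, so on monomials $B$ depends only on the product. This defines $L$. Positivity follows from $h''=(\eta'')^{-1}$.

(ii) For a Euclidean motion $T$, the invariance of $\eta$ and $\mathcal C$ gives $P\circ T\in\mathcal D$, $h(P\circ T)=h(P)$ and $\bar u_{P\circ T}(w\circ T)=\bar u_P(w)$. Differentiating along translations gives $\bar u(\partial_iw)+L(w\,\partial_iP)=0$. Take $w=c_ig$ and sum over $i$.

(iii) The moments $u^\lambda$ lie in $\mathcal R$ and satisfy $\lambda\partial_\lambda u^\lambda(g)=u^\lambda(\operatorname{div}(gc))$. By (i) and (3.3), $P^\lambda=\nabla\eta(u^\lambda)$ solves $\lambda\partial_\lambda P^\lambda=-c\cdot\nabla P^\lambda$. Hence $P^\lambda=P(\cdot/\lambda)$.

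Equation (3.3) also says that $h+\frac1du(c\cdot\nabla P)$ is constant on $\mathcal D$. Normalizing this constant to zero gives the scaling of $h$, and then $\eta(u^\lambda)=\lambda^d\eta(u)$. Inserting $u'=u^\lambda$ in (3.1) and letting $\lambda\to0$ gives $h\ge0$. ∎

### 3.3 Equilibrium

**Theorem 3.1.** *An entropic closure has even order, and $P_{[M]}$ is negative definite for every $P\in\mathcal D$.*

*Proof.* Insert the translates of $u$ in (3.1). This gives $u(P(\cdot+v))\le h(P)+\eta(u)$ for all $v\in\mathbb R^d$. The left side is a polynomial in $v$ whose part of degree $M$ is $u(1)P_{[M]}(v)$. Hence $P_{[M]}\le0$. Since $\mathcal D$ is open, $P_{[M]}$ is negative definite, and $M$ is even. ∎

**Corollary 3.1.** *An entropic closure reproduces the moments of order $M+1$ of every Maxwellian. However, no state is a critical point of $\eta$ at fixed mass, momentum and energy.*

*Proof.* By invariance under reflection through the mean velocity, the closure sets the central moments of the odd order $M+1$ to zero, which is their true value. At a constrained critical point, $P$ would be a combination of $1$, $c_i$ and $|c|^2$, contrary to Theorem 3.1. ∎

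Consequently $\eta$ is not dissipated by any conservative collision term that relaxes nearby homogeneous states to their Maxwellian. Junk's obstruction [17] therefore cannot be removed by changing the entropy while keeping Definition 3.2 and the H-theorem.

## 4 Level-Set Integrals

From now on
$$M=2n,\quad n\ge2,\qquad r=|c|^2,\qquad \nu=d/2,\qquad\gamma=d/M\in(0,1).$$
We call $g\in V$ *strictly positive* if $g\ge\delta(1+|c|^M)$ for some $\delta>0$. For $a\in(-\infty,\infty]$ define the open convex set
$$\mathcal U_a=\{P\in V:\ P_{[M]}\text{ negative definite},\ \max P<a\}.$$

At a regular value $\tau$ of $P\in\mathcal U_a$, put
$$\sigma^P_\tau(w)=-\partial_\tau\int_{\{P>\tau\}}w\,dc.\qquad\text{Then}\qquad D_g\int_{\{P>\tau\}}w\,dc=\sigma_\tau^P(gw).\tag{4.1}$$
Let $\tau\to-\infty$ and $z=|\tau|^{-1/M}$. By the implicit function theorem, $\{P>\tau\}$ is star-shaped, with radius $z^{-1}R(P,\omega,z)$ in the direction $\omega\in S^{d-1}$. Here $R$ is analytic up to $z=0$, and $R(P,\omega,0)=|P_{[M]}(\omega)|^{-1/M}$.

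It follows that $|\tau|^{-\gamma}\operatorname{vol}\{P>\tau\}$ and $|\tau|^{-\gamma}\sigma^P_\tau(w)$, for $w\in W$, are analytic in $(P,z)$ up to $z=0$. For $w$ of degree $M+1$ this uses that the coefficient of $z^{-1}$ is the integral of an odd function of $\omega$. The limits are $\operatorname{vol}\{P_{[M]}>-1\}$ and
$$\sigma^P_\infty(w)=\frac1M\int_{S^{d-1}}\left(\frac{w_{[M]}}{|P_{[M]}|^{1+\gamma}}+(1+\gamma)\frac{w_{[M+1]}P_{[M-1]}}{|P_{[M]}|^{2+\gamma}}\right)d\omega.\tag{4.2}$$
The functional $\sigma^P_\infty$ vanishes on $\mathbb P_{M-1}$. It describes a vanishing mass at infinite velocity.

**Definition 4.1 (Profile).** A *profile* is a function $F\ge0$ on $(-\infty,a)$ with $\int_{-\infty}^tF(\tau)(1+|\tau|)^\gamma d\tau<\infty$ for all $t<a$. Given a profile and $\kappa\ge0$, define on $\mathcal U_a$
$$H(P)=\int F(\tau)\operatorname{vol}\{P>\tau\}\,d\tau+\kappa\operatorname{vol}\{P_{[M]}>-1\},$$
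$$U_P(w)=\mathrm{p.v.}\!\int w\,F(P)\,dc+\kappa\,\sigma^P_\infty(w),\qquad w\in W.$$
The principal value is the limit of the integrals over $\{P>\tau\}$ as $\tau\to-\infty$. It is needed only in degree $M+1$.

The first term of $H$ equals $\int\Phi(P)\,dc$ with $\Phi(t)=\int_{-\infty}^tF$. For invertible affine $T$,
$$H(P\circ T)=\frac{H(P)}{|\det T|},\qquad U_{P\circ T}(w\circ T)=\frac{U_P(w)}{|\det T|}.\tag{4.3}$$

**Lemma 4.1.** *The function $H$ is continuous and satisfies, in the sense of distributions,*
$$D_pD_qH=D_{p'}D_{q'}H\qquad\text{whenever }p,q,p',q'\in V,\ pq=p'q'.\tag{4.4}$$
*If $F$ is smooth near the critical values of $P^0$, then $H$ and $U$ are smooth near $P^0$, and*
$$D_gH=U(g),\qquad D_gU(c_ip)=D_pU(c_ig),\qquad p,g\in V.\tag{4.5}$$

*Proof.* For $F\in C_c^\infty$ and $\kappa=0$, differentiate under the integral sign. A general $H$ is a locally uniform limit of such functions: approximate $F$ in the weighted $L^1$ norm, and add a bump with $\int F|\tau|^\gamma d\tau=\kappa$ that moves to $-\infty$. This proves continuity and (4.4).

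For the second claim, write $F=F_1+F_2$, where $F_1\in C_c^\infty$ and $F_2$ vanishes near the critical values of all $P$ close to $P^0$. By the coarea formula, $F_2$ contributes $\int F_2(\tau)\sigma^P_\tau\,d\tau$ to $U_P$. By (4.1), the pair $\operatorname{vol}\{P>\tau\}$, $\sigma^P_\tau$ satisfies (4.5). Analyticity in $(P,z)$ bounds each of their $P$-derivatives by $C(1+|\tau|)^\gamma$, so we may integrate in $\tau$. It also lets us pass to the limit in the $\kappa$-term. ∎

## 5 Entropic Closures: The Galilean-Invariant Case

**Theorem 5.1 (Representation).** *Let $\mathcal C$ be an entropic closure of order $M\ge3$ in dimension $d\le3$. Then $M$ is even, and there exist $-\infty\le b<a\le\infty$, a constant $\kappa\ge0$ and a profile $F\in C^\infty(-\infty,a)$, positive on $(b,a)$ and zero on $(-\infty,b]$, such that*
$$\mathcal D=\{P\in\mathcal U_a:\ \max P>b\}$$
*and, for all $u\in\mathcal R$ and $w\in W$,*
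$$\mathcal C(u)(w)=\mathrm{p.v.}\!\int_{\mathbb R^d}w(c)\,F(P(c))\,dc+\kappa\,\sigma^P_\infty(w),\qquad P=\nabla\eta(u).\tag{5.1}$$

The choice $F=\exp$, $\kappa=0$ is the classical maximum-entropy ansatz. The theorem does not assert that $F$ is monotone.

The proof occupies this section. We read off $F$ and $\kappa$ from $h$ along one line, show that $h-H$ vanishes to infinite order on a piece of a plane, and conclude by unique continuation.

### 5.1 Radial Polynomials

Put $a=\sup_{P\in\mathcal D}\max P$. Since $\mathcal D$ is open, Theorem 3.1 gives $\mathcal D\subset\mathcal U_a$.

A polynomial is *radial* if it is a polynomial in $r$. For radial $P\in\mathcal D$, both $u$ and $L$ are $O(d)$-invariant. We write $\mu_j=u(r^j)$ and $L_j=L(r^j)$.

The $O(d)$-average of a nonnegative $g\in\mathbb P_{2M}$ is a polynomial in $r$ that is nonnegative on $[0,\infty)$. It is therefore a sum of terms $A(r)^2$ and $rB(r)^2$, and hence a sum of squares of elements of $V$. Thus, for radial $P$,
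$$L(g)>0\qquad\text{for }g\in\mathbb P_{2M},\ g\ge0,\ g\not\equiv0.\tag{5.2}$$
In particular $L_0,\dots,L_{2n}$ is positive and strictly log-convex. The same holds for $\mu_0,\dots,\mu_n$.

**Lemma 5.1.**

*(i) For compact $\mathcal K\subset\mathcal U_a$, the moments $u_P$ are bounded on $\mathcal D\cap\mathcal K$.*

*(ii) If $P\in\mathcal D$ and $\tilde P\in\mathcal U_a$ are radial and $P\le\tilde P$, then $\tilde P\in\mathcal D$, and $u_P(g)\le u_{\tilde P}(g)$ for all $g\ge0$ in $V$.*

*(iii) The set $\{t:\ t-r^n\in\mathcal D\}$ is a nonempty interval $(b,a)$. Every radial $P\in\mathcal U_a$ with $P(0)>b$ lies in $\mathcal D$.*

*Proof.* (i) Choose $A<a$ and $\delta>0$ with $A-P\ge2\delta(1+|c|^M)$ for all $P\in\mathcal K$. By translation invariance, some $P^0\in\mathcal D$ has $P^0(0)>A$, and then $P^0\ge A-C|c|^M$. For large $\lambda$, the polynomial $P^\sharp=P^0(\cdot/\lambda)\in\mathcal D$ satisfies $P^\sharp-P\ge\delta(1+|c|^M)$ on $\mathcal K$. Monotonicity of $\nabla\eta$ gives
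$$\delta\,u_P(1+|c|^M)\le u_P(P^\sharp-P)\le u_{P^\sharp}(P^\sharp-P)\le C.$$

(ii) Move along the segment from $P$ to $\tilde P$. While it stays in $\mathcal D$, the derivative of $u(g)$ is $L((\tilde P-P)g)\ge0$ by (5.2). By (i) the moments stay bounded. Their limit points dominate $u_P$ on nonnegative polynomials, so they lie in $\mathcal R$. By (3.2) the segment never leaves $\mathcal D$.

(iii) The gradient of $\eta$ at a centred Maxwellian is a radial $P^0\in\mathcal D$. For $\max P^0<t<a$ we have $P^0\le t-\delta r^n$ with some $\delta>0$. By (ii) and a dilation, $t-r^n\in\mathcal D$. The set of such $t$ is open, and by (ii) it is an interval $(b,a)$. If $P(0)>t>b$, then $P\ge t-Cr^n$ for large $C$, and (ii) applies again. ∎

Define
$$\phi(t)=h(t-r^n),\qquad b<t<a.$$
At $P=t-r^n$, Lemma 3.1 gives
$$\phi'=\mu_0,\qquad\phi''=L_0,\qquad\gamma\phi=\mu_n,\qquad(\nu+j)\mu_j=nL_{n+j}\quad(0\le j\le n).\tag{5.3}$$
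So $\phi$, $\phi'$ and $\phi''$ are positive.

**Lemma 5.2.** *We have $\phi'(t)\to0$ as $t\downarrow b$. If $b$ is finite, then $\mu_j\to0$ for all $0\le j\le n-1$.*

*Proof.* For $b=-\infty$ it suffices that $\phi$ is convex, increasing and positive.

Let $b$ be finite. By Lemma 5.1(ii) the moments decrease to a limit $u_*$, and $u_*\notin\mathcal R$ by (3.2). After averaging, there is a radial $g=\sum g_jr^j\ge0$, $g\not\equiv0$, with $u_*(g)=0$.

For $\lambda\le1$ and $P=t-r^n$ we have $P(\cdot/\lambda)\le P$, so $0\le u^\lambda(g)\le u(g)$. In the limit,
$$\sum_jg_j\lambda^{2j}u_*(r^j)=0\qquad\text{for all }\lambda\in(0,1].$$
Hence some $u_*(r^j)$ vanishes. By log-convexity, $u_*(r^j)=0$ for $1\le j\le n-1$.

It remains to treat $j=0$. Log-convexity of $L_j$ and (5.3) give
$$\frac{\mu_1'}{\mu_0'}=\frac{L_1}{L_0}\le\frac{L_{n+1}}{L_n}=\frac{(\nu+1)\mu_1}{\nu\,\mu_0}.$$
Thus $\mu_0^{\nu+1}/\mu_1^\nu$ is nondecreasing in $t$. Since $\mu_1\to0$ as $t\downarrow b$, also $\mu_0\to0$. ∎

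### 5.2 Reconstruction of the Profile

Extend $\phi$ by the constant $\phi(b+)$ for $t\le b$. We use the fractional integrals $I^\alpha$, $J^\alpha$ of Appendix A and write $B_d$ for the volume of the unit ball. By Lemma 5.2, $\phi'=I^1\phi''$ and $\phi=\phi(b+)+I^2\phi''$. Define
$$F=\frac{I^{1-\gamma}\phi''}{B_d\,\Gamma(1+\gamma)},\qquad\kappa=\frac{\phi(b+)}{B_d}.\tag{5.4}$$
The function $F$ vanishes below $b$ and is smooth and positive on $(b,a)$. Moreover
$$H(t-r^n)=B_d\,\Gamma(1+\gamma)\,I^{1+\gamma}F(t)+\kappa B_d=\phi(t).\tag{5.5}$$
In particular $F$ is a profile. Put $e=h-H$ on $\mathcal D$. By Lemmas 3.1 and 4.1, $e$ solves the system (4.4). It is invariant under Euclidean motions and scales like $h$ under dilations.

**Lemma 5.3.** *The function $e$ is smooth near*
$$S=\{t-\alpha(1+r)^n:\ t<a,\ \alpha>0,\ t-\alpha>b\},$$
*and vanishes on $S$ together with all its derivatives.*

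*Proof.* The only critical value of $t-\alpha(1+r)^n$ is $t-\alpha>b$, so smoothness follows from Lemma 4.1.

*Step 1: a linear system.* For $t<a$ and $y\ge0$ let $P^{t,y}=t-(y+r)^n$. For $0\le j\le n-1$ put
$$v_j(t,y)=u_{P^{t,y}}\big((y+r)^j\big)\quad\text{if }t-y^n>b,\qquad v_j(t,y)=0\quad\text{otherwise}.$$
We have $P^{t,y}\le(t-y^n)-r^n$. By Lemmas 5.1(ii) and 5.2, the $v_j$ are continuous and
$$0\le v_0(t,y)\le\phi'(t-y^n).\tag{5.6}$$

For radial polynomials, (3.3) reads $L(rgP')=-u(\nu g+rg')$, where primes denote $r$-derivatives. Also $\partial_yP^{t,y}=(P^{t,y})'=-n(y+r)^{n-1}$. Taking $g=(y+r)^j$, we obtain
$$\partial_yv_0=-n\,\partial_tv_{n-1},\qquad\partial_y(v_{j+1}-yv_j)=-\nu v_j\quad(0\le j\le n-2).\tag{5.7}$$
By continuity these equations hold as distributions across the curve $t-y^n=b$. By (5.2), $v_0$ is nonincreasing in $y$.

From $\partial_yh(P^{t,y})=-nv_{n-1}$ and $h\ge0$ we get $\int_0^\infty v_{n-1}\,dy\le\phi(t)/n$. Since $y^{n-1-j}v_j\le v_{n-1}$, the second equation in (5.7) can be integrated from infinity:
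$$v_{j+1}=yv_j+\nu J^1v_j.\tag{5.8}$$

*Step 2: reduction to transport.* Let $m=\lceil\nu\rceil\le2$ and $\varepsilon=m-\nu\in\{0,\frac12\}$. Put $w_j=J^\varepsilon v_j$. By (5.8) and (A.1), $w_{j+1}=yw_j+mJ^1w_j$. The distributions $G_j=(-\partial_y)^mw_j$ on $\{t<a,\ y>0\}$ therefore satisfy $G_{j+1}=yG_j$. The first equation in (5.7) becomes
$$\partial_yG_0=-ny^{n-1}\partial_tG_0.$$
Hence $G_0=G(t-y^n)$ for a distribution $G$ on $(-\infty,a)$.

*Step 3: identification of $G$.* Let $\chi\in C_c^\infty(0,1)$ and $\zeta\in C_c^\infty(1,2)$ be nonnegative with integral one. A superscript $\chi$ denotes convolution with $\chi$ in $t$.

For $\tau<a-2^n$, the value $G^\chi(\tau)$ is the pairing of $G_0$ with $\chi(\tau-t+y^n)\zeta(y)$. Move $(-\partial_y)^mJ^\varepsilon$ onto this test function. The result is supported in $\tau\le t\le\tau+2^n$ and is bounded by $C(1+y)^{-1-\nu}$, uniformly in $\tau$. Thus (5.6) gives
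$$|G^\chi(\tau)|\le C\phi'(\tau+2^n).$$
In particular $G^\chi$ is integrable at $-\infty$.

Fix $t$ and put $g(y)=G^\chi(t-y^n)$. Since $m\le n$, the integral $J^mg$ converges absolutely. The difference $w_0^\chi-J^mg$ is a polynomial in $y$ that tends to zero at infinity, so it vanishes. It follows that $v_0^\chi=J^\nu g$: this is immediate for $\varepsilon=0$, and follows from (A.3) for $\varepsilon=\frac12$. By (A.2),
$$v_0^\chi(t,y)=\pi^{-\nu}\int G^\chi(P^{t,y})\,dc.$$
At $y=0$ this says $\chi*\phi'=\pi^{-\nu}B_d\Gamma(1+\gamma)I^\gamma G^\chi$. Apply $I^{1-\gamma}$ and differentiate. By (5.4), the result is $G^\chi=\pi^\nu\chi*F$.

Letting $\chi$ tend to the Dirac mass, we find $v_0=\int F(P^{t,y})\,dc$ almost everywhere. Then (5.8), (A.1) and (A.2) give
$$v_j(t,y)=\int(y+r)^jF(P^{t,y})\,dc,\qquad0\le j\le n-1.$$
By continuity this holds wherever $t-y^n>b$.

*Step 4: all derivatives.* We have shown that $D_ge=0$ at $P^{t,y}$ for all radial $g$ of degree less than $n$ in $r$. In particular $e(P^{t,y})$ is independent of $y$, so it vanishes by (5.5). A dilation takes $P^{t,y}$ to $t-y^n(1+r)^n$. Hence $e$ and the same derivatives vanish on $S$. Differentiating in $\alpha$ adds the direction $(1+r)^n$. By $O(d)$-invariance, all first derivatives of $e$ vanish on $S$.

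By (4.4) and the exchange argument of Lemma 3.1,
$$D_{g_1}\cdots D_{g_k}e=E_k(g_1\cdots g_k)$$
for a functional $E_k\in\mathbb P_{kM}^*$, which is $O(d)$-invariant on $S$. Suppose $E_k=0$ on $S$ for some $k\ge1$. Differentiating in $t$ and $\alpha$ gives $E_{k+1}(g)=E_{k+1}((1+r)^ng)=0$ for all $g\in\mathbb P_{kM}$. The span of these polynomials contains every radial element of $\mathbb P_{(k+1)M}$. Hence $E_{k+1}=0$ on $S$. ∎

### 5.3 Unique Continuation

Let $\mathcal D'=\{P\in\mathcal U_a:\max P>b\}$.

**Lemma 5.4.** *We have $\mathcal D'\subset\mathcal D$, and $h=H$ on $\mathcal D'$.*

*Proof.* A covector $0\ne\xi\in V^*$ is characteristic for (4.4) if $\xi(p)\xi(q)=\xi(p')\xi(q')$ whenever $pq=p'q'$. These are the equations of the Veronese cone. So $\xi$ is a real multiple of the evaluation of the homogenized polynomial at a point of $\mathbb R^{d+1}\setminus\{0\}$. In particular, *no characteristic covector annihilates a strictly positive polynomial*.

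Let $\mathcal G$ be the largest open subset of $\mathcal D\cap\mathcal D'$ on which $e=0$. It is invariant under translations and dilations. The strictly positive direction $(1+r)^n$ is tangent to $S$. Hence Lemma 5.3 and Theorem B.1(ii) give $S\subset\mathcal G$.

We next show
$$\overline{\mathcal G}\cap\mathcal D'\subset\mathcal D.\tag{5.9}$$
For $P\in\mathcal G$ and $g\ge0$, Fatou's lemma applied to the difference quotients of $H$ gives
$$u_P(g)\ge\int_{\{P>b\}}gF(P)\,dc.$$
Let $P_k\in\mathcal G$ converge to $P\in\mathcal D'$. By Lemma 5.1(i), a subsequence of $u_{P_k}$ converges. By Fatou's lemma again, the limit satisfies the same inequality, so it lies in $\mathcal R$. Now (3.2) proves (5.9).

Let $P\in\mathcal D'$. After a translation, $P(0)>b$. Choose $b<t_-<P(0)$ and $\max P<t_+<a$, and put
$$P^\pm=t_\pm-(y+\lambda_\pm r)^n.$$
Take $\lambda_-$ large, $\lambda_+>0$ small, and then $y>0$ small. Then $t_--y^n>b$, and both $P-P^-$ and $P^+-P$ are strictly positive.

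We join $P^-$ to $P^+$ by two curves parametrized over $[0,1]$. The curve $\Gamma_0$ interpolates $t$ and $\lambda$ linearly. It consists of dilates of points of $S$, so it lies in $\mathcal G$. The curve $\Gamma_1$ is the broken line through $P$. All curves $\Gamma_s=(1-s)\Gamma_0+s\Gamma_1$ have strictly positive one-sided tangents. They lie between $P^-$ and $P^+$, and hence in $\mathcal D'$.

Fix a Euclidean norm on $V$. Choose $\delta>0$ so that the closed $\delta$-neighbourhood of every $\Gamma_s$ lies in $\mathcal D'$, and that of $\Gamma_0$ lies in $\mathcal G$.

Suppose $P\notin\mathcal G$. Then some $\Gamma_s$ has distance exactly $\delta$ from $V\setminus\mathcal G$. This distance is attained at points $P^\circ\in\Gamma_s$ and $P^*\notin\mathcal G$, and $P^\circ$ is not an endpoint. By minimality, $P^*-P^\circ$ is orthogonal to a convex combination of the one-sided tangents at $P^\circ$, which is strictly positive. The sphere of radius $\delta$ about $P^\circ$ is therefore noncharacteristic at $P^*$.

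The interior of this sphere lies in $\mathcal G$, and $P^*\in\mathcal D$ by (5.9). Theorem B.1(i) gives $e=0$ near $P^*$. So $P^*\in\mathcal G$, a contradiction. ∎

### 5.4 Proof of Theorem 5.1

*Smoothness of $F$.* Only a finite $b$ needs attention. Consider $P=t+\epsilon r-r^n$ with $\epsilon>0$ small and $t$ near $b$. These polynomials lie in $\mathcal D'$, so $H(P)$ is smooth in $t$. For $s$ near zero,
$$\operatorname{vol}\{\epsilon r-r^n>s\}=A(s)-s_+^\nu B(s),$$
with $A,B$ smooth and $B(0)>0$.

Let $F_1$ be $F$ times a narrow cutoff that equals one near $b$. The rest of $F$ is smooth and, by Lemma 4.1, contributes smoothly to $H$. Hence $\int F_1(t+s)s_+^\nu B(s)\,ds$ is smooth near $t=b$, and we may take $B$ compactly supported. The Fourier transform of $s_+^\nu B(s)$ is a classical symbol with leading term $\Gamma(\nu+1)B(0)(i\xi)^{-\nu-1}$. This convolution is thus an elliptic pseudodifferential operator, and $F$ is smooth near $b$.

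*The domain.* By Lemma 4.1, $H$ and $U$ are now smooth on $\mathcal U_a$, and $u_P=U_P|_V$ on $\mathcal D'$. If $\mathcal D\ne\mathcal D'$, then the connected set $\mathcal D$ contains a boundary point $P$ of $\mathcal D'$. There $\max P=b$, so $u_P(1)=U_P(1)=0$. This is impossible in $\mathcal R$.

*The moments of order $M+1$.* The difference $\Delta=\bar u-U$ vanishes on $V$. By (3.1) and (4.5),
$$D_g\Delta(c_ip)=D_p\Delta(c_ig)=0\qquad\text{for }g\in\mathbb P_{M-1},\ p\in V.$$
So $\Delta$ is constant on the set of $P\in\mathcal D$ with prescribed $P_{[M]}$. This set is connected, because the condition $b<\max P<a$ only confines the constant term to an interval. It contains an even polynomial $t+P_{[M]}$, at which $\bar u$ and $U$ both vanish on odd polynomials. Hence $\Delta=0$. ∎

In view of (4.3), the symmetry of an entropic closure is larger than we assumed.

**Corollary 5.1.** *Every entropic closure commutes with all volume-preserving affine maps of velocity space.*

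## 6 Entropic Closures: The Gauge-Invariant Case

### 6.1 Definition and Hyperbolicity

**Definition 6.1 (Rényi Closure).** Let $M$ be even and $\beta>1+d/M$. If $u$ is the moment functional of $f=Z^{-\beta}$ for a strictly positive $Z\in V$, put
$$\mathcal C_\beta(u)(w)=\mathrm{p.v.}\!\int w\,Z^{-\beta}\,dc.$$

This is (5.1) with $P=-Z$, $F(\tau)=|\tau|^{-\beta}$ and $a=\kappa=0$. Let $q=1-1/\beta$. Concavity gives $\tilde f^{\,q}\le f^q+qZ(\tilde f-f)$ for every $\tilde f\ge0$. So $f$ maximizes $\int f^q\,dc$, and hence the Rényi entropy of order $q$, among distributions with moments $u$.

**Theorem 6.1.** *The closure $\mathcal C_\beta$ is defined on all of $\mathcal R$ if and only if*
$$1+\frac dM<\beta\le1+\frac3{M-2}\qquad\text{and}\qquad\beta\ge\frac d2.\tag{6.1}$$
*In this case it is entropic, gauge-invariant and equilibrium-preserving. In particular, (2.1) is symmetric hyperbolic on all of $\mathcal R$.*

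*Proof.* The potential $H=\frac1{\beta-1}\int Z^{1-\beta}dc$ has the positive definite Hessian $\beta\int g^2Z^{-\beta-1}dc$. Its gradient is therefore a diffeomorphism from $\mathcal U_0$ onto an open subset of $\mathcal R$. For $Z\ge0$ put
$$\mathcal I(Z)=\int(1+|c|^M)Z^{-\beta}\,dc.$$

Assume (6.1), and let $Z\ge0$ fail to be strictly positive. We claim that $\mathcal I(Z)=\infty$. If $Z(c^0)=0$, then $Z\le C|c-c^0|^2$ near $c^0$, and the integral diverges because $2\beta\ge d$.

Otherwise, after a rotation, $Z_{[M]}(1,0,\dots,0)=0$. Write $c=(c_1,c')$. The homogenization of $Z$ is nonnegative, so it vanishes to second order at this point at infinity. Hence $Z\le Cc_1^{M-2}$ on the half-cylinder $c_1\ge1$, $|c'|\le1$. The integral over this set diverges because $(M-2)\beta\le M+1$.

By Fatou's lemma, $|\nabla H|\to\infty$ at the boundary of $\mathcal U_0$. The closed convex extension of $H$ then has no subgradient on the boundary [22, Thm. 26.1]. For $u\in\mathcal R$ we have $u(Z)\ge\delta\|Z\|$ on nonnegative polynomials. Thus $u(P)-H(P)$ attains its maximum, necessarily in $\mathcal U_0$, and there $\nabla H=u$.

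Conversely, suppose (6.1) fails.

- If $\beta<d/2$, then $Z=r+r^n$ has $\mathcal I(Z)<\infty$.
- If $(M-2)\beta>M+1$, take $Z=(1+r)^{n-1}(1+|c'|^2)$. Integration in $c_1$ leaves at most $C(1+|c'|)^{M+1-M\beta}$, which is integrable over $\mathbb R^{d-1}$ because $M\beta>M+d$. Again $\mathcal I(Z)<\infty$.

In both cases the moments of $(Z+\epsilon(1+r^n))^{-\beta}$ converge in $\mathcal R$ as $\epsilon\to0$. If $\nabla H$ were onto $\mathcal R$, continuity of its inverse would make $Z$ strictly positive, which it is not.

Finally, assume (6.1) and let $\eta$ be the Legendre transform of $H$. By (4.5), the form $g\mapsto U(c_ig)$ has a potential $H_i$ on $\mathcal U_0$, and $\psi_i=U(c_iP)-H_i$ is an entropy flux. Condition 3 of Definition 3.2 follows from (4.3). The family $\{Z^{-\beta}\}$ and the principal value are compatible with affine maps and with positive multiples, which gives gauge-invariance. Corollary 3.1 gives equilibrium preservation. ∎

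**Remark 6.1.** The same convexity argument gives two examples that delimit Theorem 5.1. In both, $u(P)-H(P)$ tends to $-\infty$ along every ray: in directions $g\le0$ because $u(g)<0$, and in all others by exponential growth of $H$.

(a) The term at infinity does occur. Take $F=\exp$, $a=\infty$ and $\kappa>0$. Since $2(1+\gamma)>d-1$, the integral (4.2) for $w=|c|^M$ diverges on $\partial\mathcal U_\infty$, so this choice defines an entropic closure.

(b) The invariance of $\eta$ cannot be dropped. For odd $M$, the family $\exp(P-|c|^{M+1})$ defines a Galilean-invariant closure on $\mathcal R$ whose convex entropy changes under translations.

### 6.2 Classification

**Theorem 6.2.** *Let $d\in\{2,3\}$ and $M\ge3$. A closure is entropic and gauge-invariant if and only if $M$ is even and the closure is $\mathcal C_\beta$ with $\beta$ as in (6.1).*

No scaling property of the entropy is assumed.

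*Proof.* Sufficiency is Theorem 6.1. Let $\mathcal C$ be entropic and gauge-invariant, and apply Theorem 5.1.

Put $Q(P)=\eta''(u)u\in V$. Differentiating $\mathcal C(\rho u)=\rho\,\mathcal C(u)$ at $\rho=1$ gives
$$L(Qw)=\bar u(w),\qquad w\in W.\tag{6.2}$$
By the symmetry of second derivatives, $(D_gL)(pw)=(D_pL)(gw)$ for fixed $p,g\in V$. Differentiating (6.2) therefore gives
$$L(w\,D_gQ)=N(gw),\qquad N:=L-D_QL.\tag{6.3}$$

*Step 1: at a radial $P$ there is $\theta\in\mathbb R$ with $N(g)=\theta L(g)$ whenever $g(0)=0$.*

For odd $l\le M-1$ let $Y_l=\operatorname{Re}(c_1+ic_2)^l$; this is where we need $d\ge2$. Let $R_l(r)$ be the monic orthogonal polynomial of degree $(M+1-l)/2$ for the functional $g\mapsto L(r^lg)$. It exists by (5.2). Moreover $R_l(0)\ne0$, since $R_l=r\tilde R$ would give
$$0=L(r^lR_l\tilde R)=L(r^{l+1}\tilde R^2)>0.$$

By the orthogonality of spherical harmonics, $w=R_lY_l\in W$ is $L$-orthogonal to $V$. Take $g=r^iY_l$ in (6.3). Both $N$ and $L$ are $O(d)$-invariant, and the average of $Y_l^2$ is a positive multiple of $r^l$. Hence both annihilate
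$$r^{l+i}R_l(r),\qquad0\le i\le(M-1-l)/2.$$
The orders of vanishing of these polynomials at $r=0$ take every value from $1$ to $M-1$. Choose $\theta$ with $(N-\theta L)(r^M)=0$. Descending induction gives $(N-\theta L)(r^j)=0$ for $1\le j\le M$, and averaging proves the claim.

*Step 2: $Q=\theta P+\theta_0$ with constant coefficients, for radial $P\in\mathcal D$ with $P(0)>b$.*

Write $P=t+\hat P$ with $t=P(0)$. By (6.3) and Step 1, $D_gQ=\theta g$ for radial $g$ with $g(0)=0$. For fixed $t$, the polynomial $\hat P$ ranges over a convex open set of dimension $n\ge2$. Equality of mixed derivatives then forces $\theta=\theta(t)$, so $Q=\theta(t)\hat P+\vartheta(t)$.

By Lemma 3.1(iii), $Q$ commutes with dilations. Hence $\vartheta(t)$ is a constant polynomial. Now take $\hat P=-r^n$, $g=1$ and $w=r^j$ in (6.3):
$$(\vartheta'-\theta)L_j=\theta'L_{n+j},\qquad j=1,2.$$
Strict log-convexity gives $L_{n+1}/L_1<L_{n+2}/L_2$. Thus $\theta'=0$ and $\vartheta'=\theta$.

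*Step 3: the profile.* Insert $P=t-r^n$ and $w=r^n$ in (6.2). By (5.3),
$$(\theta t+\theta_0)\,\phi'=(1+\theta+\gamma\theta)\,\phi\qquad\text{on }(b,a).$$
Recall that $\phi,\phi',\phi''>0$ and $\phi'(b+)=0$. Together with (5.4), this leaves three cases, each with $\kappa=0$.

1. $\phi=C(t-b)^p$ with $b$ finite and $p>1$. Then $F$ is a multiple of $(\tau-b)_+^{p-1-\gamma}$. This is not smooth, contrary to Theorem 5.1.
2. $\phi=Ce^{t/\theta_0}$ with $\theta_0>0$ and $b=-\infty$. Then $F$ is an exponential. As $\epsilon\downarrow0$, the moments belonging to $t-r-\epsilon r^n\in\mathcal D$ converge to those of a Maxwellian. By (3.2), $t-r\in\mathcal D$, contrary to Theorem 3.1.
3. $\phi=C(t_0-t)^{-p}$ with $p>0$, $b=-\infty$ and $a\le t_0$. Then $F$ is a multiple of $(t_0-\tau)^{-\beta}$ with $\beta=1+\gamma+p$.

Only the third case remains. If $a<t_0$, then (3.2) would give $a-r^n\in\mathcal D$, which is impossible. So $a=t_0$, and $F(P)$ runs through all $Z^{-\beta}$ with $Z$ strictly positive. Hence $\mathcal C=\mathcal C_\beta$ on all of $\mathcal R$, and Theorem 6.1 gives (6.1). ∎

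### 6.3 Summary

For $d=3$, condition (6.1) requires $\frac32\le1+\frac3{M-2}$, that is, $M\le8$.

**Corollary 6.1.** *In three dimensions, a gauge-invariant entropic closure of order $M\ge3$ exists if and only if $M\in\{4,6,8\}$. For $M=8$ it is unique.*

| Dimension | Order | Moments | Gauge-invariant entropic closures |
|---|---|---|---|
| 2 | even $M\ge4$ | $\binom{M+2}2$ | $\mathcal C_\beta$ with $1+\frac2M<\beta\le1+\frac3{M-2}$ |
| 3 | 4 | 35 | $\mathcal C_\beta$ with $\frac74<\beta\le\frac52$ |
| 3 | 6 | 84 | $\mathcal C_\beta$ with $\frac32<\beta\le\frac74$ |
| 3 | 8 | 165 | $\mathcal C_{3/2}$ |
| 3 | even $M\ge10$ | | none |
| 2, 3 | odd $M\ge3$ | | none |

## 7 The Extended Gramian Closure

Let $d=1$ and $u\in\mathcal R$. Let $p_k$ be the monic orthogonal polynomials of $u$. Denote the roots of $p_n$ by $x_1,\dots,x_n$ and their mean by $\bar x$. The gauge-invariant extended Gramian closure $\mathcal C^{\rm ext}$ of [24] is defined by
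$$\bar u(c^{n+1}p_n)\,u(c^{n-1}p_{n-1})=\tfrac{n+1}n\,u(c^np_n)\,u(c^np_{n-1}).$$
The relation $u(p_np_{n-1})=0$ gives $u(c^np_{n-1})=n\bar x\,u(c^{n-1}p_{n-1})$. So the definition is equivalent to
$$\bar u\big((c-\bar x)p_n^2\big)=0.\tag{7.1}$$

**Theorem 7.1.** *For every even $M\ge4$ and every $u\in\mathcal R$,*
$$\lim_{\beta\downarrow1+1/M}\mathcal C_\beta(u)=\mathcal C^{\rm ext}(u)=\sum_{j=1}^n\rho_j\delta_{x_j}+\kappa\,\sigma_\infty^{P},$$
*where the $\rho_j$ are the Gauss quadrature weights of $u$, $P=-p_n^2$ and $\kappa=n\,u(p_n^2)$.*

*Proof.* The second equality holds on $\mathbb P_{M-1}$ by Gauss quadrature. By (4.2) and (7.1), it also holds on $p_n^2$ and on $(c-\bar x)p_n^2$.

For the limit, put $s=\beta-1$ and $\epsilon=Ms-1\downarrow0$. By Theorem 6.1, $u$ is the moment functional of a multiple of $Z^{-\beta}$, with $Z=Z_\beta$ monic and strictly positive. We first show that $Z\to p_n^2$.

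Let $A(Z)=\int Z^{-s}dc$ and $\tilde Z=p_n^2+\delta$ with $\delta>0$. Hölder's inequality gives
$$u(Z)\le u(\tilde Z)\,\big(A(\tilde Z)/A(Z)\big)^{1/s}.$$
We have $\epsilon A(\tilde Z)\to2$. Since $u\in\mathcal R$, the coefficients of $Z$ are bounded by $B=1+Cu(Z)$. Hence $Z\le(|c|+B)^M$ and $\epsilon A(Z)\ge2B^{-\epsilon}$. Therefore
$$u(Z)\le(1+o(1))\,u(\tilde Z)\,(1+Cu(Z))^{\epsilon/s}.$$
Thus $Z$ stays bounded. Letting $\delta\to0$, every limit point $Z_*$ satisfies $u(Z_*)\le u(p_n^2)$.

A monic nonnegative $Z_*$ can be written as $g_1^2+g_2^2$, with $g_1$ monic of degree $n$ and $\deg g_2<n$. The minimizing property of $p_n$ gives $Z_*=p_n^2$.

Now integrate $(c^2Z^{-s})'=Z^{-\beta}(2cZ-sc^2Z')$ over $\{Z<K\}$, with $\beta$ fixed and $K\to\infty$. The endpoints of this interval have bounded sum, so the boundary term is $O(K^{1/M-s})\to0$. Hence
$$\mathcal C_\beta(u)\,(2cZ-sc^2Z')=0.$$
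As $\epsilon\to0$, the polynomial in this relation tends to $p_n(2cp_n-c^2p_n'/n)$. This limit is monic of degree $M+1$ and differs from $(c-\bar x)p_n^2$ by an element of $p_n\mathbb P_{n-1}$, on which $u$ vanishes. So $\mathcal C_\beta(u)$ converges to the solution of (7.1). ∎

The Gramian closure is thus the limit of the maximum Rényi entropy closures as the order $q$ decreases to $1/(M+1)$. It differs from Gauss quadrature by exactly the term at infinity found in Theorem 5.1.

## 8 Conclusion

On the full realizable set, the entropy principle and Galilean invariance force a closure to have the form (5.1). In two and three dimensions, gauge-invariance then selects the Rényi closures. They give a multi-dimensional counterpart of the structure-preserving closures of [24], and in one dimension the extended Gramian closure is their endpoint. In three dimensions the hierarchy ends at order eight.

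The results have definite limits. Evaluating $\mathcal C_\beta$ requires a convex minimization, and its entropy gives symmetric hyperbolicity but no H-theorem. We have not classified hyperbolic closures without an entropy, nor closures for reduced sets such as the 14 moments. Corollary 6.1 does show that any gauge-invariant, globally hyperbolic hierarchy of arbitrary order in three dimensions must do without an entropy in the sense of Definition 3.2.

## Appendix A: Fractional Integrals

For $\alpha>0$ put
$$J^\alpha g(y)=\frac1{\Gamma(\alpha)}\int_0^\infty x^{\alpha-1}g(y+x)\,dx,\qquad I^\alpha g(t)=\frac1{\Gamma(\alpha)}\int_0^\infty x^{\alpha-1}g(t-x)\,dx,$$
and let $J^0$ be the identity. The following identities hold for $g\ge0$, and whenever the integrals converge absolutely. Fubini's theorem and direct computation give
$$I^\alpha I^{\alpha'}=I^{\alpha+\alpha'},\qquad J^\alpha J^{\alpha'}=J^{\alpha+\alpha'},\qquad J^\alpha(yg)=yJ^\alpha g+\alpha J^{\alpha+1}g.\tag{A.1}$$
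Polar coordinates give
$$\int_{\mathbb R^d}g(y+r)\,dc=\pi^\nu J^\nu g(y),\qquad\int_{\mathbb R^d}g(t-r^n)\,dc=B_d\,\Gamma(1+\gamma)\,I^\gamma g(t).\tag{A.2}$$
If $v$ is absolutely continuous, nonincreasing and integrable at infinity, then $v=J^1(-v')$. So (A.1) gives Abel's inversion formula
$$v=J^{1/2}\big(-(J^{1/2}v)'\big).\tag{A.3}$$

## Appendix B: Uniqueness Theorems

**Theorem B.1.** *Let a distribution $e$ solve a system of homogeneous linear partial differential equations with constant coefficients on an open set. Call a nonzero real covector characteristic if all principal symbols vanish at it.*

*(i) If $e$ vanishes on one side of a smooth hypersurface near a point where the conormal is not characteristic, then $e$ vanishes near that point.*

*(ii) Let $S$ be a real-analytic submanifold with no characteristic conormal. If $e$ is smooth near $S$ and vanishes on $S$ with all its derivatives, then $e$ vanishes near $S$.*

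Part (i) is Holmgren's theorem [16, Thm. 8.6.5], applied to one of the equations. Part (ii) is Boman's local vanishing theorem [6]. Its hypothesis is that the analytic wave front set of $e$ avoids the conormal bundle of $S$, which here follows from [16, Thm. 8.6.1].

## References

[1] M. R. A. Abdelmalik, E. H. van Brummelen, Moment closure approximations of the Boltzmann equation based on φ-divergences, *J. Stat. Phys.* 164 (2016).

[2] B. J. Allard, J. G. McDonald, Affordable quartic maximum-entropy moment closures for CFD, arXiv:2612.39314.

[3] G. W. Alldredge, M. Frank, C. D. Hauck, A regularized entropy-based moment method for kinetic equations, arXiv:1804.05447.

[4] S. Bandopadhyay, A one-parameter family of realizability-interior closures for odd-order kinetic moment systems, arXiv:2606.26032.

[5] G. Boillat, T. Ruggeri, Moment equations in the kinetic theory of gases and wave velocities, *Contin. Mech. Thermodyn.* 9 (1997).

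[6] J. Boman, A local vanishing theorem for distributions, *C. R. Acad. Sci. Paris Sér. I* 315 (1992), 1231–1234.

[7] H. J. Borchers, Über die Vollständigkeit lorentzinvarianter Felder in einer zeitartigen Röhre, *Nuovo Cimento* 19 (1961).

[8] J. M. Borwein, A. S. Lewis, Partially-finite programming in $L_1$ and the existence of maximum entropy estimates, *SIAM J. Optim.* 3 (1993).

[9] Z. Cai, Y. Fan, R. Li, Globally hyperbolic regularization of Grad's moment system, arXiv:1203.0376.

[10] W. Dreyer, Maximisation of the entropy in non-equilibrium, *J. Phys. A* 20 (1987).

[11] R. O. Fox, F. Laurent, Hyperbolic quadrature method of moments for the one-dimensional kinetic equation, arXiv:2103.10138.

[12] K. O. Friedrichs, P. D. Lax, Systems of conservation equations with a convex extension, *Proc. Natl. Acad. Sci. USA* 68 (1971).

[13] I. M. Gelfand, M. M. Kapranov, A. V. Zelevinsky, Generalized Euler integrals and A-hypergeometric functions, *Adv. Math.* 84 (1990).

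[14] H. Grad, On the kinetic theory of rarefied gases, *Comm. Pure Appl. Math.* 2 (1949).

[15] C. D. Hauck, C. D. Levermore, A. L. Tits, Convex duality and entropy-based moment closures: characterizing degenerate densities, *SIAM J. Control Optim.* 47 (2008).

[16] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, 2nd ed., Springer, 1990.

[17] M. Junk, Domain of definition of Levermore's five-moment system, *J. Stat. Phys.* 93 (1998).

[18] J. B. Lasserre, A generalization of Löwner–John's ellipsoid theorem, *Math. Program.* 152 (2015).

[19] C. D. Levermore, Moment closure hierarchies for kinetic theories, *J. Stat. Phys.* 83 (1996).

[20] S. Pennisi, M. C. Carrisi, The macroscopic approach to extended thermodynamics with 14 moments, up to whatever order, arXiv:math-ph/0703004.

[21] S. Pennisi, M. C. Carrisi, A. Scanu, An exact macroscopic extended model with many moments, arXiv:math-ph/0703005.

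[22] R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.

[23] K. Schmüdgen, *The Moment Problem*, Springer, 2017.

[24] E. Yilmaz, G. Oblapenko, M. Torrilhon, On nonlinear closures for moment equations based on orthogonal polynomials, arXiv:2407.05894.

[25] R. Zhang, Y. Chen, Q. Huang, W.-A. Yong, Dissipativeness of the hyperbolic quadrature method of moments for kinetic equations, arXiv:2406.13931.
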